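\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\BH}{BH}

\begin{document}
\title{Group-Invariant Butson Hadamard Matrices\\ without Field Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite abelian group. Do Duc and Schmidt proved that there is a
$K$-invariant complex Hadamard matrix over the $h$th roots of unity if
\begin{itemize}
\item[(i)] $\nu_p(h)\ge\lceil\nu_p(\exp(K))/2\rceil$ for all primes $p$ dividing $|K|$, and
\item[(ii)] $4$ divides $h$ in case $\nu_2(|K|)$ is odd and $\Z_2$ is a direct factor of $K$,
\end{itemize}
and that the converse holds for cyclic groups of prime power order.
We give a short proof of both statements. The matrices come from a single
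recursion. For the converse, we replace field descent by the fact that
terms with distinct valuations cannot cancel.
\end{abstract}

\section{Introduction}
Write $\zeta_h=e^{2\pi i/h}$, and let $\mu_h$ be the group generated by $\zeta_h$.
Let $(K,+)$ be a finite abelian group. A matrix indexed by $K$ is
{\boldmath$K$}\textbf{-invariant} if it has the form $H=(\alpha(x-y))_{y,x\in K}$
for some function $\alpha$ on $K$. If moreover $\alpha$ takes values in $\mu_h$ and
$HH^*=|K|I$, then $H$ is called a {\boldmath$\BH(K,h)$} \textbf{matrix}.
We refer to \cite{survey} for background on these group-invariant Butson Hadamard matrices.

\medskip

As usual, $\Z_n=\Z/n\Z$, the exponent of $K$ is $\exp(K)$, and $\nu_p$ is the
$p$-adic valuation on $\Q$. Extending work of Backelin \cite{bac},
Do Duc and Schmidt \cite[Cor.\ 2.3, Thm.\ 3.6]{ds} obtained the following.

\begin{re}\label{main}
A $\BH(K,h)$ matrix exists if
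\begin{itemize}
\item[\rm(i)] $\nu_p(h)\ge\lceil\nu_p(\exp(K))/2\rceil$ for all primes $p$ dividing $|K|$, and
\item[\rm(ii)] $4$ divides $h$ in case $\nu_2(|K|)$ is odd and $\Z_2$ is a direct factor of $K$.
\end{itemize}
If $K$ is cyclic of prime power order, then {\rm(i)} and {\rm(ii)} are also necessary.
\end{re}

The aim of this paper is a simpler proof of all of Result \ref{main}.
The only facts we quote are textbook properties of valuations on cyclotomic fields.

\medskip

Sufficiency is proved in \cite{ds} with bilinear forms, and Do Duc \cite[Sec.\ 3]{duc1}
gave another treatment of cyclic groups, using Gauss sums in three cases.
In Section 2, we use the standard product construction and the recursion
$\alpha(x+m)=\zeta_k^x\alpha(x)$. We do not claim the resulting sequences as new:
they are of the type found by Frank and Zadoff \cite{fra}, Chu \cite{chu}, and
Milewski \cite{mil}, and unified by Mow \cite{mow}. The recursion just makes
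them quick to verify. The same idea gives a short proof of the general
bilinear form construction \cite[Thm.\ 2.1]{ds}, which we include as well.

\medskip

The main simplification concerns necessity. For $K=\Z_{p^a}$, the proof in \cite{ds}
expands a character sum $X$ in powers of $\zeta_{p^a}$ and bounds the coefficients by the triangle
inequality. We keep these two steps. The substance of that proof, however, is a
structure theorem for solutions of $|X|^2=p^a$, which comes from Schmidt's field descent
\cite{sch} and is followed by a case analysis to show that $p$ divides $h$.
Later work avoids field descent in special cases. Do Duc \cite[Sec.\ 3.1]{duc2}
uses Ma's lemma and norms of coefficients under a self-conjugacy assumption,
in the tradition of Turyn \cite{tur}. Leung, Schmidt, and Zhao \cite[Sec.\ 3]{lsz}
show that $p$ divides $h$ for $a=2$ by a polynomial method in characteristic $p$.

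\medskip

In Section 3, we show that nothing about the structure of $X$ is needed.
It is enough to know that, at each prime above $p$, every coefficient of $X$ is almost as divisible as $X$
itself. This is a familiar property of totally ramified extensions
(compare \cite[Ch.\ I, \S6]{ser}), and we prove it in a few lines as Lemma \ref{key}.

\section{The Construction}
The \textbf{autocorrelation} of a function $\alpha:K\to\mu_h$ is
$$
C(y)=\sum_{x\in K}\alpha(x+y)\overline{\alpha(x)},\qquad y\in K.
$$
We call $\alpha$ \textbf{perfect} if $C(y)=0$ for all $y\neq0$.
For $H=(\alpha(x-y))_{y,x\in K}$, the $(y,z)$ entry of $HH^*$ is $C(z-y)$.
Thus $H$ is a $\BH(K,h)$ matrix if and only if $\alpha$ is perfect.

\medskip

If $\alpha$ and $\alpha'$ are perfect functions on $K$ and $K'$, then their \textbf{product}
$(x,x')\mapsto\alpha(x)\alpha'(x')$ is perfect on $K\times K'$, because the autocorrelations
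multiply. The functions $(1,\zeta_4)$ on $\Z_2$ and $(1,1,1,-1)$ on $\Z_2^2$ are perfect by inspection.
Taking products, we see that the function $\lambda_r$ on $\Z_2^r$ given by
$$
\lambda_r(g)=
\begin{cases}
(-1)^{g_1g_{s+1}+\cdots+g_sg_{2s}} & \text{if } r=2s,\\
(-1)^{g_1g_{s+1}+\cdots+g_sg_{2s}}\,\zeta_4^{g_r} & \text{if } r=2s+1
\end{cases}
\qquad(g_i\in\{0,1\})
$$
is perfect. Its values lie in $\mu_2$ if $r$ is even and in $\mu_4$ if $r$ is odd.

\begin{thm}\label{cyclic}
Let $k$ and $m$ be positive integers such that $m$ divides $k$ and $m(k-1)$ is even.
Then a $\BH(\Z_{km},k)$ matrix exists.
\end{thm}

\begin{proof}
Define $\alpha:\Z\to\mu_k$ by $\alpha(0)=\cdots=\alpha(m-1)=1$ and
$\alpha(x+m)=\zeta_k^x\alpha(x)$. Iterating, we get
\begin{equation}\label{iter}
\alpha(x+tm)=\zeta_k^{\,tx+mt(t-1)/2}\,\alpha(x)\qquad\text{for } t\ge0.
\end{equation}
The case $t=k$ shows that $\alpha$ is a function on $\Z_{km}$, as $m(k-1)$ is even.

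Let $0<y<km$. Substituting $x+m$ for $x$ in the sum $C(y)$ gives
$C(y)=\zeta_k^yC(y)$. Hence $C(y)=0$ unless $k$ divides $y$.
If $k$ divides $y$, then $y=tm$ with $0<t<k$, and by (\ref{iter}), $C(y)$ is a multiple of
$\sum_{x=0}^{km-1}\zeta_k^{tx}=0$.
\end{proof}

\begin{cor}\label{suff}
If conditions {\rm(i)} and {\rm(ii)} of Result $\ref{main}$ hold, then a $\BH(K,h)$ matrix exists.
\end{cor}

\begin{proof}
Write $K$ as a product of $\Z_2^r$ and cyclic groups of prime power orders $p^a\neq2$.
It suffices to find a perfect function with values in $\mu_h$ on each factor.
For $\Z_{p^a}$, apply Theorem \ref{cyclic} with $k=p^{\lceil a/2\rceil}$ and
$m=p^{\lfloor a/2\rfloor}$. Here $m(k-1)$ is even since $p^a\ne2$, and $k$ divides $h$ by (i).

For $\Z_2^r$ with $r>0$, take $\lambda_r$. By (i), $h$ is even, so we only need to
check that $4$ divides $h$ when $r$ is odd. If $\nu_2(|K|)$ is odd, this is (ii).
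Otherwise, $K$ has a factor $\Z_{2^a}$ with odd $a\ge3$, and (i) applies.
\end{proof}

This proves the first half of Result \ref{main}. The next theorem is not needed for
Result \ref{main}. It is \cite[Thm.\ 2.1]{ds}, and we prove it along the lines of
Theorem \ref{cyclic}. A biadditive map $f:G\times G\to\Z_e$ is
\textbf{nondegenerate} if $f(g,G)=\{0\}$ only for $g=0$. For a subgroup $U$ of $G$, put
$U^\perp=\{g\in G: f(U,g)=\{0\}\}$.

\begin{thm}\label{bilinear}
Let $G$ be a finite abelian group of exponent $e$, and let $f:G\times G\to\Z_e$ be
biadditive, symmetric, and nondegenerate. Let $U$ be a subgroup with
$U^\perp\subseteq U\subseteq 2G$, let $R$ be a transversal of $U$ in $G$, and let
$\beta$ be an integer coprime to $|G|$. For $x\in G$, write $x=x_1+x_2$ with
$x_1\in U$ and $x_2\in R$, and set
$$
\alpha(x)=\zeta_e^{\,f(x_1/2,\,x_1)+\beta f(x_1,x_2)},
$$
where $u/2$ denotes any $s\in G$ with $2s=u$. Then the product of $\alpha$ and $\lambda_r$
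defines a $\BH(G\times\Z_2^r,e_1)$ matrix, where $e_1=\exp(U)$ for $r=0$,
$e_1={\rm lcm}(2,\exp(U))$ for even $r>0$, and $e_1={\rm lcm}(4,\exp(U))$ for odd $r$.
\end{thm}

\begin{proof}
The values of $\alpha$ lie in $\mu_{\exp(U)}$, since $\exp(U)$ annihilates $f(G,U)$ and $f(U,G)$.
So we only have to show that $\alpha$ is perfect.

For $u\in U$, put $q(u)=f(u/2,u)$. This is well defined, as $2s=2s'=u$ implies
$f(s,u)=2f(s,s')=f(s',u)$. From $q(2s)=2f(s,s)$ we get
$q(u+w)=q(u)+q(w)+f(u,w)$ for $u,w\in U$. With $\theta(x)=x_1+\beta x_2$, it follows that
\begin{equation}\label{shift}
\alpha(x+u)=\zeta_e^{\,q(u)+f(u,\theta(x))}\,\alpha(x)\qquad\text{for } x\in G,\ u\in U.
\end{equation}
Note that $\theta(x)\in\beta x+U$. Hence $\theta(x)$ determines $x_2$ and then $x_1$,
so $\theta$ is a permutation of $G$.

If $y\notin U$, we substitute $x+u$ for $x$ in $C(y)$, sum over $u\in U$, and use (\ref{shift}):
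$$
|U|\,C(y)=\sum_{x\in G}\alpha(x+y)\overline{\alpha(x)}\sum_{u\in U}\zeta_e^{\,f(u,\,\theta(x+y)-\theta(x))}.
$$
The element $\theta(x+y)-\theta(x)$ lies in $\beta y+U$, hence outside $U^\perp$, so every inner
sum vanishes. If $y\in U\setminus\{0\}$, then (\ref{shift}) gives
$C(y)=\zeta_e^{q(y)}\sum_{x\in G}\zeta_e^{f(y,\theta(x))}$. This is $0$, because $\theta$ is
a permutation and $f$ is nondegenerate.
\end{proof}

\section{Necessary Conditions}
In this section, $p$ is a prime, $a$ and $h$ are positive integers, $\varphi$ is Euler's function, and
$$
b=\nu_p(h),\qquad e=\varphi(p^b),\qquad \zeta=\zeta_{p^a},\qquad F=\Q(\zeta_h,\zeta).
$$
By a \textbf{valuation} we mean a valuation $\nu:F\to\Q\cup\{\infty\}$ that extends $\nu_p$.
If $\nu$ is one, then so is $\nu\circ\sigma$ for every automorphism $\sigma$ of $F$,
including complex conjugation. Recall that $\nu$ is nonnegative on algebraic integers.
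The valuation of a sum is at least the minimum of the valuations of its terms,
with equality if the nonzero terms have distinct valuations.
We use two standard facts, see \cite[Ch.\ 1, 2]{was}. The first says that
$p$ has ramification index $e$ in $\Q(\zeta_h)$.

\begin{re}\label{facts}
Let $\nu$ be a valuation.
\begin{itemize}
\item[\rm(a)] If $z\in\Q(\zeta_h)$ is nonzero, then $\nu(z)\in\frac1e\Z$.
\item[\rm(b)] Let $\omega\in F\setminus\{1\}$ be a root of unity. Then $\nu(1-\omega)=1/\varphi(p^j)$
if $\omega$ has order $p^j$, and $\nu(1-\omega)=0$ if the order of $\omega$ is not a power of $p$.
\end{itemize}
\end{re}

\begin{lem}\label{key}
Suppose $b\le a$, and put $d=\varphi(p^a)/e$. Let $X=\sum_{i=0}^{d-1}S_i\zeta^i\neq0$
with all $S_i\in\Q(\zeta_h)$. Then
$$
\nu(X)<\nu(S_i)+1/e
$$
for every $i$ and every valuation $\nu$.
\end{lem}

\begin{proof}
Define $T_j\in\Q(\zeta_h)$ by the polynomial identity
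$\sum_{i<d}S_iz^i=\sum_{j<d}T_j(z-1)^j$. Then $X=\sum_{j<d}T_j(\zeta-1)^j$.
By Result \ref{facts}, the nonzero terms of this sum have valuations
$\nu(T_j)+j/(de)$, and these are distinct modulo $\frac1e\Z$. Hence
$$
\nu(X)=\min_j\Big(\nu(T_j)+\frac{j}{de}\Big)<\min_j\nu(T_j)+\frac1e.
$$
Each $S_i$ is an integral linear combination of the $T_j$, so $\min_j\nu(T_j)\le\nu(S_i)$.
\end{proof}

Given a perfect function $x\mapsto c_x$ from $\Z_{p^a}$ to $\mu_h$, we put
$$
X=\sum_{x=0}^{p^a-1}c_x\zeta^x\qquad\text{and}\qquad Y=\sum_{x=0}^{p^a-1}c_x.
$$
Since $X\overline X=\sum_yC(y)\zeta^y$ and $Y\overline Y=\sum_yC(y)$, we have
\begin{equation}\label{modulus}
X\overline X=Y\overline Y=p^a.
\end{equation}

\begin{thm}\label{divides}
The existence of a $\BH(\Z_{p^a},h)$ matrix implies $b\ge1$.
\end{thm}

\begin{proof}
Suppose $b=0$, so that $e=1$ and $d=(p-1)m$ with $m=p^{a-1}$.
Using $\sum_{j=0}^{p-1}\zeta^{i+jm}=0$, we write
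$$
X=\sum_{i=0}^{m-1}\sum_{j=0}^{p-2}(c_{i+jm}-c_{i+d})\,\zeta^{i+jm}.
$$
As $X\ne0$, one of these coefficients is a difference of two distinct $h$th roots of unity.
By Result \ref{facts}(b), all its valuations are $0$. So Lemma \ref{key} gives $\nu(X)<1$
for every valuation $\nu$, and therefore also $\nu(\overline X)<1$.

Fix $\nu$. By (\ref{modulus}), we have $\nu(X)+\nu(\overline X)=a\ge1$. Thus $a=1$, and
$\nu(X)$ and $\nu(\overline X)$ are positive. Since $X\equiv Y$ and
$\overline X\equiv\overline Y$ modulo $1-\zeta$, the numbers $\nu(Y)$ and $\nu(\overline Y)$
are positive too. They are integers by Result \ref{facts}(a), and their sum is $1$ by
(\ref{modulus}), a contradiction.
\end{proof}

For $K=\Z_{p^a}$, conditions (i) and (ii) say that $a\le2b$ and $(p^a,b)\neq(2,1)$.
Hence the next theorem completes the proof of Result \ref{main}.

\begin{thm}\label{iff}
There is a $\BH(\Z_{p^a},h)$ matrix if and only if $a\le 2b$ and $(p^a,b)\neq(2,1)$.
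\end{thm}

\begin{proof}
The conditions are sufficient by Corollary \ref{suff}. Conversely, suppose that the matrix exists.
Both conditions hold if $b>a$, so by Theorem \ref{divides} we may assume $1\le b\le a$.
Then $d=p^{a-b}$ and $\zeta^d=\zeta_{p^b}\in\mu_h$, and we have
$$
X=\sum_{i=0}^{d-1}S_i\zeta^i\qquad\text{with}\qquad
S_i=\sum_{j=0}^{p^b-1}c_{i+jd}\,\zeta_{p^b}^j\in\Z[\zeta_h].
$$
Choose $i$ with $S_i\neq0$. Let $N$ be the norm from $F$ to $\Q$, and let $t=[F:\Q]$.
By (\ref{modulus}), $N(X)^2=p^{at}$. Every conjugate of $S_i$ is a sum of $p^b$ roots of unity,
so $N(S_i)$ is a nonzero integer with $|N(S_i)|\le p^{bt}$.
Fix a valuation $\nu$ and add the inequalities of Lemma \ref{key} for the valuations
$\nu\circ\sigma$, where $\sigma$ runs through ${\rm Gal}(F/\Q)$. This gives
$$
at/2=\nu_p(N(X))<\nu_p(N(S_i))+t/e\le bt+t/e,
$$
that is,
\begin{equation}\label{bound}
a<2b+2/e.
\end{equation}
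If $p^b\neq2$, then $e\ge2$, so $a\le2b$ by (\ref{bound}), and we are done.

\medskip

Now let $p^b=2$. Then $a\le3$ by (\ref{bound}), and we have to exclude $a=1$ and $a=3$.
We claim that in both cases
\begin{equation}\label{two}
Y=2^{(a-1)/2}(u+w)\qquad\text{for some } u,w\in\mu_h.
\end{equation}
This is clear for $a=1$. Let $a=3$, so that $S_i=c_i-c_{i+4}$ for $0\le i\le3$.
By (\ref{modulus}), we may assume $\nu(X)\ge3/2$, after composing $\nu$ with complex conjugation
if necessary. Then $\nu(S_i)>0$ for all $i$ by Lemma \ref{key}. By Result \ref{facts}(b), the order of
$\varepsilon_i=c_{i+4}/c_i\in\mu_h$ is a power of $2$, and thus $\varepsilon_i=\pm1$ as $b=1$.
Since $0=C(4)=2\sum_{i=0}^3\varepsilon_i$, exactly two of the $\varepsilon_i$ equal $1$.
Now $Y=\sum_{i=0}^3(1+\varepsilon_i)c_i$ yields (\ref{two}).

From (\ref{modulus}) and (\ref{two}) we get $|u+w|^2=2$. Hence $u/w=\pm\zeta_4$,
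so $4$ divides $h$, contrary to $b=1$.
\end{proof}

\end{document}
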